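\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage{dsfont}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\proj}[1]{| #1 \rangle\!\langle #1 |}
\newcommand{\id}{\mathds{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}_{(r,\Sigma)}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Connected components of quantum channels with fixed peripheral spectrum and 1D quantum phases}
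\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the set of all quantum channels in dimension $D$ that have a given Kraus rank $r\geq2$ and a given peripheral spectrum. This removes the irreducibility hypothesis from a theorem of Szehr and Wolf. Each asymptotic dynamics contributes one principal component. The remaining components are labelled by the multiplicity indices that satisfy two explicit inequalities. We also decide which pairs of channels are joined by an analytic path.

The same constructions classify translation invariant parent Hamiltonians of Matrix Product States under analytic gapped deformations: the periods of the ground states are a complete invariant. Sites are neither blocked nor enlarged, and the interaction range grows by a factor of less than three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

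The subject of this article is the set of all quantum channels on $D\times D$ matrices with prescribed Kraus rank and prescribed peripheral spectrum. We find its connected components, and we use the underlying constructions to classify parent Hamiltonians of 1D spin systems. The two problems are related through Matrix Product States (MPS~\cite{FNW,PVWC}). There the number of Kraus operators is the dimension of a physical site, and the peripheral spectrum records the degeneracy and the periodicity of the ground states.

Szehr and Wolf~\cite[Thm.~5]{SW} solved the first problem for irreducible channels. Such a channel cyclically permutes $m$ subspaces, and the list of their dimensions, the multiplicity index, labels the components. A general channel may also have several ergodic components, decoherence-free subsystems and a transient subspace. Dimensions can then be exchanged with the transient subspace, so that the index can jump along a path. Each exchange, however, imposes linear conditions on the Kraus operators, and these may be incompatible with the Kraus rank.

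Theorem~\ref{main} gives the outcome for every dimension, every Kraus rank $r\geq2$ and every peripheral spectrum. The asymptotic dynamics is always an invariant. Apart from an explicit list of rigid indices, each of which forms a component of its own, all channels with the same asymptotic dynamics are connected. For instance, let the peripheral spectrum consist of the $m$-th roots of unity, each simple, with $2\leq m<D$. Then there is a single component for $2\leq r<2D-m$, and there is more than one for $r=2D-m$. The theorem also characterizes the pairs of channels that admit an analytic interpolation.

On the side of Hamiltonians we work with the equivalence relation of~\cite{SW}, which asks for an analytic, translation invariant and gapped path on the original chain. It was shown there that parent Hamiltonians are equivalent when their canonical forms have the same structure and the same block dimensions. Three questions were left open: what happens for different bond dimensions, which conditions are necessary, and whether the multiplicity index separates phases. Theorem~\ref{phases} answers them for this equivalence relation. The periods are a complete invariant, so bond dimensions and multiplicity indices play no role.

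After blocking of sites, MPS phases were classified in~\cite{CGW,SPC}. Without blocking, Bachmann and Ogata~\cite{BO} proved the connectedness of the primitive maps and showed that their bond dimension is a complete invariant on open chains. The closest result to Theorem~\ref{phases} is due to Ogata~\cite{Ogata}. She connects any two gapped frustration-free chains with bounded degeneracy and a \emph{unique} bulk ground state by a \emph{continuous} path that is gapped in the bulk. We treat degenerate and periodic ground states, keep the path analytic and bound its range. For channels, the local geometry of the irreducible ones was recently described in~\cite{GKG}. We know of no earlier classification of components beyond the irreducible case.

\section{Topology of sets of Quantum Channels}

\subsection{Preliminaries on channels and normal tensors}\label{prel}

Throughout, $r\geq2$. To a tuple $A=(A_1,\dots,A_r)$ of square matrices we associate the completely positive (CP) map $\cT_A(Z)=\sum_iA_iZA_i^\dagger$. Its Kraus rank is the dimension of the span of the $A_i$. We call $A$ \emph{isometric} if $\sum_iA_i^\dagger A_i=\id$, that is, if $\cT_A$ is a channel. The peripheral spectrum of a channel is the multiset of its eigenvalues of modulus one. These eigenvalues are semisimple, and their eigenvectors span the \emph{peripheral space}. We write $\fT$ for the set of channels on $\mathcal M_D(\CC)$ with Kraus rank exactly $r$ and peripheral spectrum $\Sigma$.

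For a word $w=i_1\dots i_n$ put $A_w=A_{i_1}\cdots A_{i_n}$. In $\cH_n=(\CC^r)^{\otimes n}$ we consider the subspace
\begin{equation*}
\cG_n(A)=\Big\{\sum_{|w|=n}\tr(YA_w)\ket{w}\ :\ Y\text{ a matrix}\Big\}.
\end{equation*}

Let $\sigma$ be a permutation of a finite non-empty set $X$. A \emph{format} is a family $d=(d_x)_{x\in X}$ of positive integers. Formats are ordered entrywise, and $\one=(1,\dots,1)$ is the smallest one. Put $V_x=\CC^{d_x}$ and
\begin{equation*}
\cW_n=\cW_n(d)=\bigoplus_{x\in X}\Hom(V_{\sigma^nx},V_x),\qquad n\in\mathbb Z,
\end{equation*}
regarded as a space of matrices on $\bigoplus_xV_x$. A \emph{tensor} of format $d$ is a tuple $A\in\cW_1^r$. Its blocks are denoted by $A_i^x:V_{\sigma x}\to V_x$.

\begin{definition}[Normality]
A tensor $A$ is \emph{normal} at length $\ell\geq1$ if the $A_w$ with $|w|=\ell$ span $\cW_\ell$. It is \emph{$(\ell,k)$-conditioned} if, for some invertible $g\in\cW_0$ and all $Y\in\cW_{-\ell}$,
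\begin{equation*}
\|Y\|_2^2\leq\sum_{|w|=\ell}|\tr(Yg^{-1}A_wg^{-1})|^2\leq k\|Y\|_2^2 .
\end{equation*}
\end{definition}

Normality at length $\ell$ is a Zariski-open condition. It holds iff $A$ is $(\ell,k)$-conditioned for some $k$. For a normal tensor, the matrices $A_1^x,\dots,A_r^x$ form a surjective map when arranged in a row and an injective map when arranged in a column. Consequently $A$ is normal at every larger length, and its format is \emph{admissible}, which means that
\begin{equation*}
d_x\leq r\,d_{\sigma x}\quad\text{and}\quad d_{\sigma x}\leq r\,d_x\qquad\text{for all }x\in X.
\end{equation*}

The restriction of a normal tensor to a cycle of $\sigma$ generates the full matrix algebra, so it defines an irreducible CP map. The spectral radius of such a map is a simple eigenvalue with positive definite left and right eigenvectors~\cite{EHK}. These are block diagonal, because $\cT_A$ commutes with the projection onto $\cW_0$. After multiplying $A$ by a positive number on each cycle, we thus find positive definite $\rho,\xi\in\cW_0$ with
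\begin{equation*}
\cT_A(\rho_{\sigma x})=\rho_x,\qquad \cT_A^*(\xi_x)=\xi_{\sigma x},\qquad \tr(\xi_x\rho_x)=1 .
\end{equation*}
We then call $A$ \emph{normalized}, and we set $\Pi_n(Z)=\sum_x\rho_x\tr(\xi_{\sigma^nx}Z)$. Normalizing and passing to $\xi^{1/2}A_i\xi^{-1/2}$ is a continuous retraction of the normal tensors onto the isometric normal ones. It preserves the Kraus rank. Below, $\Phi\leq\Psi$ means that $\Psi-\Phi$ is CP.

\begin{lemma}\label{mixing}
Let $A$ be normalized and $(\ell,k)$-conditioned. For $n\geq\ell$ and $\varepsilon_n=k^2(1-k^{-2})^{\lfloor n/\ell\rfloor-1}$,
\begin{equation*}
k^{-2}\Pi_n\leq\cT_A^n\leq k^2\Pi_n\qquad\text{and}\qquad(1-\varepsilon_n)\Pi_n\leq\cT_A^n\leq(1+\varepsilon_n)\Pi_n .
\end{equation*}
\end{lemma}

The proof is in Appendix~\ref{app:mixing}. For general channels we rely on the following structure theorem.

\begin{lemma}[{\cite[Thm.~8]{WPG}, see also \cite{AFK}}]\label{structure}
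For every channel $\cT$ there are a decomposition $\CC^D=\big(\bigoplus_{x\in X}\CC^{n_x}\otimes\CC^{d_x}\big)\oplus\CC^{D'}$ and positive definite density matrices $\rho_x$ on $\CC^{d_x}$ such that the peripheral space is $\bigoplus_x\mathcal M_{n_x}(\CC)\otimes\rho_x$. Moreover, there are a permutation $\sigma$ of $X$ with $n_{\sigma x}=n_x$ and unitaries $U_x$ such that
\begin{equation*}
\cT\Big(\bigoplus_xy_x\otimes\rho_x\Big)=\bigoplus_xU_xy_{\sigma x}U_x^\dagger\otimes\rho_x .
\end{equation*}
\end{lemma}

\begin{definition}[Type and index]
The \emph{type} $\theta$ of $\cT$ is the isomorphism class of the $*$-algebra $\bigoplus_x\mathcal M_{n_x}(\CC)$ together with its automorphism $(y_x)\mapsto(U_xy_{\sigma x}U_x^\dagger)$. For each type we fix representing data $(X,\sigma,n,U)$. The \emph{multiplicity index} of $\cT$ is the format $d$, modulo the permutations of $X$ that are induced by automorphisms of $\theta$.
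\end{definition}

Both notions depend only on $\cT$, since the peripheral space determines the summands and their tensor factors. Irreducible channels are those for which $\sigma$ is one cycle, $n_x=1$ and $D'=0$. For them the index is the one of~\cite{SW}.

The type determines $\Sigma$, and only finitely many types belong to a given $\Sigma$. Indeed, $\sum_xn_x^2=|\Sigma|$. On a cycle of length $m$ the automorphism is determined, up to conjugacy, by the eigenvalues of the product of the $U_x$ modulo a common phase, and the ratios of these eigenvalues are $m$-th powers of elements of $\Sigma$.

Fix a type and a format with $|d|:=\sum_xn_xd_x\leq D$. Regard $\cV_d=\bigoplus_x\CC^{n_x}\otimes V_x$ as a subspace of $\CC^D$. Let $\cL_d$ be the linear space of the matrices that, with respect to $\cV_d\oplus\cV_d^\perp$, have the form
\begin{equation}\label{form}
\begin{pmatrix}U\otimes K&B\\0&C\end{pmatrix},\qquad K\in\cW_1(d),\quad U\otimes K:=\bigoplus_xU_x\otimes K^x .
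\end{equation}
A tuple in $\cL_d^r$ thus consists of a tensor $K$ and two tuples $B,C$. Borrowing a term from control theory, we call it \emph{observable} if no non-zero vector is annihilated by all products $B_iC_w$, the empty word included. Words of length less than $D$ suffice to test this.

\begin{lemma}\label{kraus}
An isometric tuple in $\cL_d^r$ is observable iff $\cT_C$ has spectral radius less than one. A channel $\cT_A$ has type $\theta$ and index $d$ iff $A$ is unitarily conjugate to an observable tuple in $\cL_d^r$ with normal $K$.
\end{lemma}

This is proved in Appendix~\ref{app:kraus}.

\subsection{Normal tensors with prescribed format}

Let $c\leq d$ be admissible formats. Put $s(c,d)=\lceil\log_r(\max d/\min c)\rceil$ if $c\neq d$, and $s(d,d)=0$. With $s=s(c,d)$, the formats $f^p_x=\max\{c_x,\min\{r^p\min c,\,d_x\}\}$ satisfy
\begin{equation}\label{ladder}
c=f^0\leq f^1\leq\dots\leq f^s=d,\qquad f^{p+1}_x\leq r\,f^p_{\sigma x},\qquad f^{p+1}_{\sigma x}\leq r\,f^p_x .
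\end{equation}
We use this chain to enlarge a normal tensor by a small perturbation. Degenerating families of tensors were used for related purposes in~\cite{SPC,BN,Ogata,Spiegel}. What we need in addition is control of their words after a rescaling.

\begin{lemma}\label{layers}
Let $A$ have format $c$ and be normal at length $\ell$. Let $d\geq c$ be admissible and $s=s(c,d)$. There are a tensor $\tilde A(z)$ of format $d$, polynomial in $z$ with $\tilde A(0)=A\oplus0$, and a diagonal matrix $g(z)$ whose entries are non-negative powers of $z$, such that the following holds for all $n\geq\ell+2s$.
\begin{enumerate}
\item The matrices $\hat A_w=g^{-1}\tilde A_wg^{-1}$ with $|w|=n$ are polynomial in $z$, and the $\hat A_w(0)$ span $\cW_n(d)$.
\item All vectors $\sum_{|w|=n}\tr(Y\hat A_w(0))\ket w$ lie in $\cH_s\otimes\cG_{n-2s}(A)\otimes\cH_s$.
\end{enumerate}
Moreover, normal tensors exist in every admissible format.
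\end{lemma}

\begin{proof}
We use induction along~\eqref{ladder}, starting from $\tilde A=A$ and $g=\id$. We carry along the following additional property: $a_i=g^{-1}\tilde A_ig$ and $b_i=g\tilde A_ig^{-1}$ are polynomial, the row of the $a_i(0)$ is surjective, and the column of the $b_i(0)$ is injective.

Suppose this is achieved for $f^p$. By the two inequalities in~\eqref{ladder} we can, for each $x$ separately, append constant rows $E_i$ and constant columns $F_i$, indexed by the new basis vectors of $f^{p+1}$, so that the row of the matrices $\binom{a_i(0)}{E_i}$ is surjective and the column of the matrices $(b_i(0)\ \ F_i)$ is injective. Let $\nu$ be the largest exponent in $g$. Put $\eta=z^{3\nu+1}$ and
\begin{equation*}
\tilde A_i'=\begin{pmatrix}\tilde A_i&\eta\,g^{-1}F_i\\ \eta\,E_ig^{-1}&0\end{pmatrix},\qquad g'=g\oplus\eta\id .
\end{equation*}
Then
\begin{equation*}
a_i'=\begin{pmatrix}a_i&\eta^2g^{-2}F_i\\E_i&0\end{pmatrix},\qquad b_i'=\begin{pmatrix}b_i&F_i\\ \eta^2E_ig^{-2}&0\end{pmatrix}
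\end{equation*}
have the additional property. Furthermore $\tilde A'_w=\tilde A_w\oplus0+O(z^{2\nu+1})$ and
\begin{equation*}
g'^{-1}\tilde A_i'=\binom{a_i}{E_i}(g^{-1}\ \ 0)+O(z^{\nu+1}),\qquad
\tilde A_j'g'^{-1}=\binom{g^{-1}}{0}(b_j\ \ F_j)+O(z^{\nu+1}).
\end{equation*}
Since $g^{-1}=O(z^{-\nu})$, multiplying these three expressions gives
\begin{equation*}
\hat A'_{iwj}=\binom{a_i}{E_i}\hat A_w\,(b_j\ \ F_j)+O(z),\qquad |w|\geq\ell+2p .
\end{equation*}
By the choice of $E_i$ and $F_j$, the values at $z=0$ span $\cW_{|w|+2}(f^{p+1})$. Also $\tr(Y\hat A'_{iwj}(0))=\tr(Y_{ij}\hat A_w(0))$ with $Y_{ij}$ independent of $w$. This proves \emph{1.}\ and \emph{2.}

By \emph{1.}, $\tilde A(z)$ is normal for small $z\neq0$. For the last claim it therefore suffices to treat the format $\one$. Choose pairwise non-proportional, non-zero vectors $A^x\in\CC^r$. For each $x$ there is a product functional on $|X|$ sites that annihilates the vector $A^y\otimes A^{\sigma y}\otimes\cdots$ for every $y\neq x$ but not for $y=x$: use one site for each $y$. These vectors are thus linearly independent, which is normality.
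\end{proof}

For a single cycle, admissibility is the criterion of Le Bruyn and Procesi~\cite{LBP} for the existence of a simple representation of the corresponding quiver.

\subsection{Channels with fixed type and multiplicity index}

Fix a type $\theta$ with spectrum $\Sigma$. Let $\fS_d\subseteq\fT$ be the set of channels of type $\theta$ and index $d$, and let $\overline{\fS}_d$ be its closure in $\fT$. We have
\begin{equation}\label{R}
R(d):=\dim\cL_d=\sum_xd_xd_{\sigma x}+D(D-|d|).
\end{equation}
For $c\leq d$ let $\cL_{c,d}\subseteq\cL_d$ be the subspace defined by $K^x\CC^{c_{\sigma x}}\subseteq\CC^{c_x}$ for all $x$. Its elements also have the form~\eqref{form} with respect to $\cV_c\subseteq\cV_d$. Counting entries gives two expressions for its dimension:
\begin{equation}\label{Rcd}
R(c,d)=R(d)-\sum_x(d_x-c_x)\,c_{\sigma x}=R(c)-\sum_x(d_x-c_x)(n_xD-d_{\sigma^{-1}x}).
\end{equation}

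\begin{lemma}\label{strata}
Let $|d|\leq D$. The set $\fS_d$ is non-empty iff $d$ is admissible and $r\leq R(d)$. In this case:
\begin{enumerate}
\item $\overline{\fS}_d$ consists of the channels in $\fT$ whose Kraus operators lie in a unitary conjugate of $\cL_d$.
\item All channels in $\overline{\fS}_d$ have type $\theta$. The indices that occur are those of the admissible formats $c\leq d$ with $r\leq R(c,d)$.
\item Any two channels in $\overline{\fS}_d$ are joined by an analytic path in $\overline{\fS}_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two conditions for $\fS_d\neq\emptyset$ are necessary by Lemma~\ref{kraus}. Let now $c\leq d$ be admissible. We begin with two constructions.

First, for every isometric tensor $K$ of format $c$, the tuple $U\otimes K$ extends to an isometric tuple in $\cL_{c,d}^r$ that is observable with respect to $\cV_c$. Indeed, an isometric tensor of format $f^p$ is a family of isometries $\CC^{f^p_{\sigma x}}\to\CC^r\otimes\CC^{f^p_x}$. By~\eqref{ladder} each of them extends to an isometry on $\CC^{f^{p+1}_{\sigma x}}$ with the same target space. Having reached $d$, we tensor with $U$ and add the remaining basis vectors of $\CC^D$ one at a time in the same way, which is possible because $r\geq2$. Long words in the resulting tuple map $\CC^D$ into $\cV_c$, so it is observable by Lemma~\ref{kraus}.

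Second, let $\Omega_{c,d}$ be the set of $A\in\cL_{c,d}^r$ with $\sum_iA_i^\dagger A_i>0$. It is non-empty and Zariski-open, hence connected. Order the basis so that $\cV_d$ comes first, lexicographically, and write $\sum_iA_i^\dagger A_i=S^\dagger S$ with $S$ upper triangular and of positive diagonal. The upper left block of $S$ has the form $\bigoplus_x\id\otimes S_x$ with upper triangular $S_x$. Therefore $\pi(A)=(A_iS^{-1})_i$ is a real analytic retraction of $\Omega_{c,d}$ onto the isometric tuples in $\cL_{c,d}^r$. It preserves linear independence.

Suppose that $r\leq R(c,d)$. Consider three conditions on $\pi(A)$: linear independence, normality of the tensor of format $c$ at a fixed large length, and observability with respect to $\cV_c$. Each is the non-vanishing of a real analytic function on $\Omega_{c,d}$. Each holds somewhere, by $r\leq R(c,d)$, by Lemma~\ref{layers} and by the first construction. So they hold simultaneously on a dense set, and Lemma~\ref{kraus} gives:
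\begin{equation}\label{dense}
\text{the tuples with }\cT_A\in\fS_c\text{ are dense among the isometric tuples in }\cL_{c,d}^r .
\end{equation}
For $c=d$ this shows that $\fS_d\neq\emptyset$.

\emph{1.} One inclusion is~\eqref{dense} with $c=d$. The other follows from the compactness of the unitary group and of the set of isometric tuples in $\cL_d^r$.

\emph{2.} All the listed indices occur, by~\eqref{dense} and \emph{1.} Conversely, let $\cT_A\in\fT$ with $A\in\cL_d^r$. On a cycle of length $m$, take a stationary state of $\cT_K^m$ on one space $V_x$ and transport it along the cycle. This gives density matrices with $\cT_K(\rho_{\sigma x})=\rho_x$. The space $\bigoplus_x\mathcal M_{n_x}(\CC)\otimes\rho_x$ is spanned by peripheral eigenvectors and has dimension $|\Sigma|$. Hence it is the whole peripheral space, and $\cT_A$ has type $\theta$ and index $c_x=\operatorname{rank}\rho_x\leq d_x$. This format is admissible. Since $K_i^x$ maps the support of $\rho_{\sigma x}$ into that of $\rho_x$, the $A_i$ lie in a conjugate of $\cL_{c,d}$. Thus $r\leq R(c,d)$.

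\emph{3.} Let $\mathfrak F$ be the set of isometric, linearly independent and observable tuples in $\cL_d^r$ with normal $K$. We first show that $\mathfrak F$ is connected.

Let $\mathfrak N$ be the set of isometric normal tensors of format $d$, and let $\mathfrak N^\circ$ consist of those of Kraus rank $\min\{r,\dim\cW_1\}$. Under the retraction of Section~\ref{prel}, $\mathfrak N^\circ$ is the image of a non-empty Zariski-open set. So it is connected and dense in $\mathfrak N$. Over $\mathfrak N$ consider the complex vector bundle of all pairs $(B,C)$ with $\sum_i(U\otimes K_i)^\dagger B_i=0$. Let $\mathfrak E$ be the open subset on which the tuple~\eqref{form} is linearly independent and observable and $\cT_C$ has spectral radius less than one. A non-empty fibre of $\mathfrak E$ is the complement of a proper complex algebraic subset in a star-shaped open set. It is therefore connected.

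The fibres over $\mathfrak N^\circ$ are non-empty, because each of the two algebraic conditions can be met. For observability this is the first construction. Linear independence is automatic if $r\leq\dim\cW_1$. Otherwise we mix the Kraus operators unitarily so that $K_i=0$ for $i>\dim\cW_1$. For these $i$ the matrices $B_i,C_i$ are unconstrained, and the pairs $(B_i,C_i)$ can be chosen independent since $r\leq R(d)$. The projection of $\mathfrak E$ is thus an open map with connected fibres, and its image lies between $\mathfrak N^\circ$ and $\mathfrak N$. Hence $\mathfrak E$ is connected.

On $\mathfrak E$ the matrix $\zeta=\sum_{i,w}(B_iC_w)^\dagger B_iC_w$ is continuous and positive definite, and it satisfies $\zeta=\sum_i(B_i^\dagger B_i+C_i^\dagger\zeta C_i)$. Conjugation by $\id\oplus\zeta^{1/2}$ therefore maps $\mathfrak E$ into $\mathfrak F$. It is the identity on $\mathfrak F\subseteq\mathfrak E$, so $\mathfrak F$ is connected.

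Now let $\Omega'=\{A\in\Omega_{d,d}:\cT_{\pi(A)}\in\fT\}$. This set is open, because the spectrum of $\cT_{\pi(A)}$ always contains $\Sigma$, as we saw in \emph{2.} By~\eqref{dense}, $\mathfrak F$ is dense among the isometric tuples in $\Omega'$, so all of these lie in one component of $\Omega'$. By Weierstrass approximation, any two of them are joined by a polynomial path in $\Omega'$. It remains to apply $\pi$ and to conjugate with an analytic path of unitaries.
\end{proof}

\subsection{Channels with fixed Kraus rank and peripheral spectrum}

We now determine how the sets $\fS_d$ fit together. Let $\epsilon_x=1$ if $\sigma x=x$, and $\epsilon_x=0$ otherwise. For $d\neq\one$ with $|d|\leq D$ define
\begin{align*}
\mu_-(d)&=\min\{d_{\sigma x}-\epsilon_x\ :\ d_x\geq2\},\\
\mu_+(d)&=\min\{n_xD-d_{\sigma^{-1}x}-\epsilon_x\ :\ n_x\leq D-|d|\},
\end{align*}
with $\min\emptyset=\infty$. These numbers count the linear conditions on the Kraus operators that are needed to lower or to raise the index.

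\begin{definition}[Rigidity]
Let $\Sigma\neq\{1\}$. An index $d\neq\one$ with $|d|\leq D$ is \emph{rigid} if
\begin{equation*}
R(d)-\min\{\mu_-(d),\mu_+(d)\}<r\leq R(d).
\end{equation*}
No other index is called rigid. In particular there is none for $\Sigma=\{1\}$.
\end{definition}

\begin{theorem}\label{main}
Let $D,r\geq2$ and let $\Sigma$ be any peripheral spectrum.
\begin{enumerate}
\item The type is constant on each connected component of $\fT$.
\item The channels of a type that occurs in $\fT$ form the following components. There is one principal component, which contains all channels whose index is not rigid. In addition there is one component $\fS_d$ for each rigid index $d$. Within a component any two channels are joined by a piecewise analytic path.
\item Two channels are joined by an analytic path in $\fT$ iff they have the same type and lie in a common set $\overline{\fS}_d$.
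\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} There are finitely many types and indices, and by Lemma~\ref{strata} the channels of each type form a closed set.

\emph{2.} All formats below satisfy $|\cdot|\leq D$. We write $c<d$ if $c\leq d$ and $c\neq d$. Call admissible formats $c<d$ \emph{adjacent} if $r\leq R(c,d)$. By Lemma~\ref{strata}, the components are the unions of the sets $\fS_d$ along chains of adjacent formats, and they are connected by piecewise analytic paths.

If $\Sigma=\{1\}$, then $X$ is a point, $n=1$ and $R(c,D)=R(c)$. Every $c<D$ that occurs is then adjacent to $D$, and there is one component. So let $\Sigma\neq\{1\}$. All entries of all formats are then at most $D-1$. It follows that
\begin{equation*}
R(\one)-R(d)=\sum_x(d_x-1)(n_xD-d_{\sigma x}-1)\geq0,
\end{equation*}
so $\fS_\one\neq\emptyset$ whenever the type occurs. For $d\neq\one$ we need four estimates.

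\begin{itemize}
\item[(a)] $R(\one,d)\geq\sum_xd_x$. This follows from~\eqref{R}, \eqref{Rcd} and $d_xd_{\sigma x}\geq d_x+d_{\sigma x}-1$.

\item[(b)] $\max_{c<d}R(c,d)=R(d)-\mu_-(d)$. Choose $x$ with $c_x<d_x$ and consider the first sum in~\eqref{Rcd}. If $y=\sigma x\neq x$, the terms of $x$ and $y$ contribute at least $c_y+(d_y-c_y)=d_y$. If $\sigma x=x$, the term of $x$ is $(d_x-c_x)c_x\geq d_x-1$. Equality holds when only $d_x$ is lowered, by one. For $\sigma x=x$ it also holds when $d_x$ is lowered to one.

\item[(c)] $\max_{e>d}R(d,e)=R(d)-\mu_+(d)$. Choose $x$ with $e_x>d_x$, put $z=\sigma^{-1}x$ and use the second sum in~\eqref{Rcd}. All factors $n_yD-e_{\sigma^{-1}y}$ are at least one. If $z\neq x$, the terms of $x$ and $z$ contribute at least $(n_xD-e_z)+(e_z-d_z)=n_xD-d_z$. If $z=x$, the term of $x$ is at least $n_xD-d_x-1$. Equality holds when only $d_x$ is raised, by one.

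\item[(d)] The maximum in (b) is attained at a format $c$ for which $c=\one$ or $R(c)-\mu_-(c)\geq R(c,d)$. To see this, let $x$ attain $\mu_-(d)$ and put $z=\sigma^{-1}x$. Obtain $c$ by lowering $d_x$ to one if $z=x$, and by one otherwise. By~\eqref{Rcd}, $R(c)-R(c,d)\geq D-d_z$. If $c\neq\one$, it therefore suffices to find $y$ with $c_y\geq2$ and $c_{\sigma y}\leq D-d_z$. If $z=x$, any $y$ with $c_y\geq2$ will do, because then $\sigma y\neq z$. Any such $y$ also works if $d_z=1$. In the remaining case take $y=z$.
\end{itemize}

Let $d$ be rigid. By (a) and (b), $r>R(\one,d)\geq\sum_xd_x$. Hence $d$ is admissible and $\fS_d\neq\emptyset$. By (b) and (c), no format is adjacent to $d$. So $\fS_d$ is a component.

Next we show by induction on $\sum_xd_x$ that every admissible $d\neq\one$ with $r\leq R(d)-\mu_-(d)$ is linked to $\one$ by a chain of adjacent formats. If $r\leq R(\one,d)$, then $\one$ and $d$ are adjacent. Otherwise (a) shows that all $c\leq d$ are admissible. The format $c$ of (d) is then adjacent to $d$, and it equals $\one$ or satisfies the induction hypothesis.

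Finally, let $d\neq\one$ be any other non-rigid index that occurs. Then $R(\one,d)<r\leq R(d)-\mu_+(d)$. Raising a suitable entry by one gives a format $e$ with $r\leq R(d,e)$. By (a) its entries are at most $r$, so it is admissible and adjacent to $d$. By (b), $r\leq R(e)-\mu_-(e)$. Hence $e$, and with it $d$, is linked to $\one$.

\emph{3.} Sufficiency is part of Lemma~\ref{strata}. Conversely, let $\cT^{(t)}$, $t\in[0,1]$, be an analytic path. Its type is constant. If a channel is written as in Lemma~\ref{structure} with the fixed data of its type, call the family $Z_x=n_x^{-1}\id\otimes\rho_x$ a \emph{frame}. The frames of one channel form a free orbit of a fixed finite permutation group. By compactness and the proof of Lemma~\ref{strata}, \emph{2.}, limits of frames are frames. We can therefore choose frames $Z_x(t)$ continuously along the path.

The peripheral space of $\cT^{(t)}$ depends analytically on $t$. So does the subspace of its elements that commute with all of it, because this subspace has the basis $Z_x(t)$ and hence constant dimension. Within this subspace the frame solves the equations $Z_xZ_y=0$ for $x\neq y$ and $\tr Z_x=1$. Their linearization is injective: for a variation $\delta Z_x=\sum_ya_{xy}Z_y$ it reads $a_{xy}Z_y^2+a_{yx}Z_x^2=0$ and $\sum_ya_{xy}=0$, which forces $a=0$. By the implicit function theorem the $Z_x(t)$ are analytic. Their ranks $n_xd_x(t)$ are then constant outside a finite set, and the whole path lies in one set $\overline{\fS}_d$.
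\end{proof}

Two special cases make the comparison with~\cite{SW} explicit.

\begin{corollary}\label{special}\
\begin{enumerate}
\item Consider the channels in $\fT$ that have a faithful stationary state. The components of this set are the sets $\fS_d$, over all types, with $d$ admissible, $|d|=D$ and $r\leq\sum_xd_xd_{\sigma x}$. Distinct ones cannot be joined by an analytic path, even within $\fT$.
\item Let $\Sigma$ consist of the $m$-th roots of unity, each once, with $2\leq m<D$. Then $\fT$ is connected for $2\leq r<2D-m$ and disconnected for $r=2D-m$.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{1.} A faithful stationary state exists iff $|d|=D$. Since $c\leq d$ and $|c|=D\geq|d|$ imply $c=d$, the claim follows from Lemma~\ref{strata} and Theorem~\ref{main}.

\emph{2.} The eigenvalue $1$ is simple, so $\sigma$ is one cycle, of length $m$, and $n_x=1$. For $d\neq\one$,
\begin{equation*}
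R(d)=\sum_x(d_x-1)(d_{\sigma x}-1)+2|d|-m+D(D-|d|)\geq(\mu_-(d)-1)+2D-m .
\end{equation*}
Hence no index is rigid for $r<2D-m$. The index $(D-m+1,1,\dots,1)$ has $R=2D-m$, $\mu_-=1$ and $\mu_+=\infty$. It is therefore rigid for $r=2D-m$.
\end{proof}

The first part contains~\cite[Thm.~5]{SW} and also tells which indices of irreducible channels occur. The second part shows that below the threshold $2D-m$ all these components merge once reducible channels are admitted. By the first part, the paths that merge them cannot be analytic.

\section{Quantum Phases}

In this section $r$ is the dimension of a physical site, and the matrices of a tensor need not be linearly independent. Lemma~\ref{layers} will allow us to change the format along a single analytic path of Hamiltonians.

\subsection{Matrix Product States and their parent Hamiltonians}

A translation invariant MPS can be represented by a direct sum of irreducible blocks~\cite{FNW,PVWC}. Rescaling and conjugating the blocks does not change the spaces $\cG_n$, and it turns the sum into a channel with a faithful stationary state. By Lemma~\ref{kraus} the matrices are then $U\otimes K_i$ with $K$ normal, and they have the same spaces $\cG_n$ as $K$. It thus suffices to consider normal tensors.

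A \emph{parent interaction} of range $L$ is an operator $0\leq h\leq\id$ on $\cH_L$ with $\ker h=\cG_L(A)$, where $A$ is normal at length $L-1$. Its \emph{periods} are the cycle lengths of $\sigma$, counted with multiplicity. On a ring of $N$ sites we put $H_N=\sum_{i=1}^N\tau^ih\tau^{-i}$, where $\tau$ is the translation by one site. If $P_x$ is the projector onto $V_x$ and $\sigma^Nx=x$, we write $\ket{\Psi_x}=\sum_{|w|=N}\tr(P_xA_w)\ket w$.

Parent Hamiltonians are gapped~\cite{FNW,Nacht}. We need a bound that remains uniform while Schmidt coefficients tend to zero.

\begin{lemma}\label{gap}
Let $A$ be $(L-1,k)$-conditioned. For an interval $I$ let $Q_I$ be the projector onto $\cG_{|I|}(A)^\perp$, and let $h=Q_{[1,L]}$. There are positive constants $\kappa,\gamma,N_0$, depending only on $L$ and $k$, such that:
\begin{enumerate}
\item $Q_{[1,n]}\leq\kappa^{n}\sum_{i=0}^{n-L}Q_{[i+1,i+L]}$ for all $n\geq L$.
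\item For $N\geq N_0$ the spectrum of $H_N$ lies in $\{0\}\cup[\gamma,\infty)$. The vectors $\ket{\Psi_x}$ with $\sigma^Nx=x$ form a basis of $\ker H_N$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:gap}. Every parent interaction is bounded above and below by positive multiples of such a projector, so the lemma applies to it with other constants.

\subsection{Analytic equivalence of parent Hamiltonians}

By a \emph{regrouping} of $h$ we mean a convex combination of its translates inside a possibly longer interval. It defines the same Hamiltonians $H_N$.

\begin{definition}[{cf.~\cite[Def.~3]{SW}}]\label{equiv}
Two parent interactions $h_0,h_1$ are \emph{equivalent} if there is an analytic path of Hermitian operators $h^{(t)}$, $t\in[0,1]$, on a fixed number of sites such that:
\begin{enumerate}
\item $h^{(0)}$ and $h^{(1)}$ are regroupings of $h_0$ and $h_1$, and $\|h^{(t)}\|\leq1$.
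\item There are $\gamma>0$ and integers $M,N_0\geq1$ such that, for all $t$ and all multiples $N\geq N_0$ of $M$, the lowest eigenvalue of $H_N^{(t)}$ has distance at least $\gamma$ from the rest of the spectrum.
\end{enumerate}
\end{definition}

We have made two points explicit. The gap is uniform in $t$. It is required only on commensurate rings, because a periodic MPS vanishes on the others.

\subsection{Classification of parent Hamiltonians}

\begin{theorem}\label{phases}
Two parent interactions $h_0,h_1$ on the same chain are equivalent iff they have the same periods. In this case identify their permutations. Let $L_j$ be their ranges, $d^{(j)}$ their formats and $e=\max\{d^{(0)},d^{(1)}\}$. The path can be chosen with $h^{(t)}\geq0$ and with range
\begin{equation*}
L=\max_{j\in\{0,1\}}\big(L_j+2s(d^{(j)},e)\big)<3\max\{L_0,L_1\}.
\end{equation*}
For this path there are $\gamma>0$ and $N_0$ such that, for all $t$ and all $N\geq N_0$, the spectrum of $H_N^{(t)}$ lies in $\{0\}\cup[\gamma,\infty)$ and $\dim\ker H_N^{(t)}$ is the number of fixed points of $\sigma^N$.
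\end{theorem}

The classes with a given ground state degeneracy thus correspond to the partitions of that number. Each class contains a parent Hamiltonian of product states, since normal tensors of format $\one$ exist.

\begin{proof}
\emph{1.~Necessity.} Fix a large multiple $N$ of $M$ and of all periods. Because of the gap, the ground state projector $P(t)$ of $H_N^{(t)}$ is continuous. It commutes with $\tau$, and $\tau^N=\id$. Hence the multiplicities of the eigenvalues of $\tau$ on the ground space are constant, and so is $\tr(\tau^nP(t))$. At the endpoints, cyclicity of the trace shows that $\tau$ permutes the basis $\ket{\Psi_x}$ according to $\sigma^{\pm1}$. So this trace equals $\sum_{m|n}m\,c_m$, where $c_m$ is the number of cycles of length $m$. These sums determine all $c_m$.

\emph{2.~A path of tensors.} Let $A^{(j)}$ be the tensors and $s_j=s(d^{(j)},e)$. The format $e$ is admissible. Normality gives $d^{(j)}_x\leq r^{L_j-1}$, which implies the stated upper bound on $L$. Lemma~\ref{layers} yields families $\tilde A^{(j)}(z)$ of format $e$ with rescalings $g_j(z)$. Choose an integer $\nu$ greater than twice every exponent in $g_0$ and $g_1$. By Hermite interpolation there is a polynomial tensor $A(z)$ with
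\begin{equation*}
A(z)=\tilde A^{(0)}(z)+O(z^\nu),\qquad A(1-z)=\tilde A^{(1)}(z)+O(z^\nu).
\end{equation*}
Its rescaled words have the same limits at the two endpoints as those of $\tilde A^{(0)}$ and $\tilde A^{(1)}$. In particular $A(z)$ is normal at length $L-1$ for small $z\neq0$, and hence for all but finitely many $z$. Following~\cite{SW}, we avoid the exceptions by a complex detour. The arcs $z(t)=t+i\lambda t(1-t)$, $0<t<1$, are disjoint for different real $\lambda$, so one of them misses all exceptional points.

Along this arc $A(z(t))$ is $(L-1,k)$-conditioned with a single $k$. Near the endpoints this follows from Lemma~\ref{layers}, \emph{1.}, and elsewhere from compactness. Let $q(t)$ be the projector onto $\cG_L(A(z(t)))^\perp$. Near each $t\in[0,1]$ its kernel is the range of an injective linear map that is polynomial in $t$, provided we use the rescaled words at the endpoints. Thus $q$ extends analytically to $[0,1]$. Continuity and Lemma~\ref{layers}, \emph{2.}, give
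\begin{equation}\label{sandwich}
\cG_L(A^{(j)})\subseteq\ker q(j)\subseteq\cH_{s_j}\otimes\cG_{L-2s_j}(A^{(j)})\otimes\cH_{s_j},\qquad j\in\{0,1\}.
\end{equation}

\emph{3.~A path of interactions.} Let $p_j$ be the translate of $h_j$ inside $[1,L]$ that starts at site $s_j+1$. By~\eqref{sandwich}, $q(j)p_jq(j)=p_j$. The analytic path
\begin{equation*}
h^{(t)}=q(t)\big[(1-t)^2p_0+2t(1-t)\id+t^2p_1\big]q(t)
\end{equation*}
therefore has the endpoints $p_0$ and $p_1$, and $0\leq h^{(t)}\leq q(t)$.

\emph{4.~The gap.} At the endpoints we apply Lemma~\ref{gap} to $A^{(j)}$. By symmetry it remains to treat $0<t\leq1/2$, where
\begin{equation}\label{lower}
h^{(t)}\geq\tfrac14q(t)p_0q(t)+t\,q(t).
\end{equation}
Take a window $W$ of $3L$ sites. Let $i$ label the intervals of length $L$ in $W$, and let $*$ label the middle one. We write $C$ for constants independent of $t$ and $N$.

The operators $p_{0,i}$ include all translates of $h_0$ inside the middle interval. By Lemma~\ref{gap}, \emph{1.}, and~\eqref{sandwich}, their common kernel lies in $\ker q_*(0)$. Hence $q_*(0)\leq C\sum_iq_i(0)p_{0,i}q_i(0)$. Since $\|q(t)-q(0)\|\leq Ct$, every vector $\phi$ satisfies
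\begin{equation*}
\|q_*(t)\phi\|^2\leq C\sum_i\|p_{0,i}^{1/2}q_i(t)\phi\|^2+Ct^2\|\phi\|^2 .
\end{equation*}
Replace $\phi$ by $Q_W\phi$, where $Q_W$ is formed from $A(z(t))$. This changes none of the vectors $q_i(t)\phi$, and $Q_W\leq C\sum_iq_i(t)$ by Lemma~\ref{gap}. Together with~\eqref{lower} we obtain
\begin{equation*}
q_*(t)\leq C\sum_i\big(q_i(t)p_{0,i}q_i(t)+t^2q_i(t)\big)\leq C\sum_ih_i^{(t)} .
\end{equation*}
Summing over the ring shows that $H_N^{(t)}$ is bounded above and below by fixed positive multiples of the Hamiltonian of $q(t)$. Lemma~\ref{gap}, \emph{2.}, completes the proof.
\end{proof}

The growth of the range cannot be avoided for paths of this kind.

\begin{lemma}\label{range}
Let $h^{(t)}\geq0$ be a path of range $L$ as in Definition~\ref{equiv} whose Hamiltonians have ground state energy zero on the rings considered there. Then
\begin{equation*}
\dim\cG_L(A^{(1)})\leq r^{L-L_0}\dim\cG_{L_0}(A^{(0)}).
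\end{equation*}
\end{lemma}

\begin{proof}
Take $N$ and $P(t)$ as in the first part of the preceding proof. The partial trace of $P(t)$ onto $L$ consecutive sites is continuous in $t$, and its support lies in $\ker h^{(t)}$. At $t=1$ this support is $\cG_L(A^{(1)})$, by normality at length $N-L$. Hence $\dim\ker h^{(t)}\geq\dim\cG_L(A^{(1)})$ for $t$ near $1$. This inequality expresses the vanishing of analytic minors, so it holds for all $t$. But the kernel of a regrouping of $h_0$ lies in the kernel of a single translate, which has dimension $r^{L-L_0}\dim\cG_{L_0}(A^{(0)})$.
\end{proof}

For primitive tensors of bond dimensions $D_0<D_1$, every such path therefore has range at least $\max\{L_1,L_0+2\log_r(D_1/D_0)\}$. Theorem~\ref{phases} achieves $\max\{L_1,L_0+2\lceil\log_r(D_1/D_0)\rceil\}$, which is optimal up to one site.

Some questions lie outside these results. Theorem~\ref{main} assumes trace preservation. General CP maps can have Jordan blocks in their peripheral spectrum, and we have not classified them. Theorem~\ref{phases} concerns rings and MPS ground states. It does not cover other gapped Hamiltonians or on-site symmetries, and on open chains the bond dimension remains an invariant~\cite{BO}.

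\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{mixing}}\label{app:mixing}

To a CP map $\Phi$ with Kraus operators $F_j$ we associate the quadratic form $\Phi[Y]=\sum_j|\tr(YF_j)|^2$ of its Choi matrix. Then $\Phi\leq\Psi$ iff $\Phi[Y]\leq\Psi[Y]$ for all $Y$. The map $\Pi_n$ has the Kraus operators $\rho^{1/2}E\xi^{1/2}$, where $E$ runs through the matrix units of $\cW_n$. Hence
\begin{equation}\label{choi}
\Pi_n[Y]=\|\xi^{1/2}Y\rho^{1/2}\|_2^2,\qquad Y\in\cW_{-n}.
\end{equation}
Both $\Pi_n[Y]$ and $\cT_A^n[Y]$ depend only on the component of $Y$ in $\cW_{-n}$.

Write $\cT=\cT_A$. Define $\Pi'$ like $\Pi_\ell$, but with $\rho'=gg^\dagger$ and $\xi'=g^\dagger g$. The hypothesis says that $\Pi'\leq\cT^\ell\leq k\Pi'$. Let $y=\sigma^\ell x$, $\alpha=\tr(\xi'_y\rho_y)$ and $\beta=\tr(\xi_x\rho'_x)$. Applying these maps to $\rho_y$ and their duals to $\xi_x$ gives
\begin{equation*}
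\alpha\rho'_x\leq\rho_x\leq k\alpha\rho'_x,\qquad\beta\xi'_y\leq\xi_y\leq k\beta\xi'_y .
\end{equation*}
The trace of the first chain against $\xi_x$ yields $\alpha\beta\leq1\leq k\alpha\beta$. Thus $k^{-1}\Pi'\leq\Pi_\ell\leq k^2\Pi'$, and $k^{-2}\Pi_\ell\leq\cT^\ell\leq k^2\Pi_\ell$.

We continue with Doeblin's argument from the theory of Markov chains. Note that $\cT\Pi_n=\Pi_n\cT=\Pi_{n+1}$ and $\Pi_n\Pi_m=\Pi_{n+m}$. Put $\lambda=1-k^{-2}$ and $\Delta=\cT^\ell-k^{-2}\Pi_\ell$. Then $0\leq\Delta\leq k^2\Pi_\ell$, and
\begin{equation*}
0\leq\Delta^j=\cT^{j\ell}-(1-\lambda^j)\Pi_{j\ell}\leq k^2\Pi_\ell\Delta^{j-1}=k^2\lambda^{j-1}\Pi_{j\ell}.
\end{equation*}
Both claims follow by composing with powers of $\cT$.\qed

\subsection{Proof of Lemma~\ref{kraus}}\label{app:kraus}

An isometric tuple in $\cL_d^r$ satisfies
\begin{equation*}
\id-(\cT_C^*)^n(\id)=\sum_{|w|<n}\sum_i(B_iC_w)^\dagger B_iC_w .
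\end{equation*}
So it is observable iff $\|(\cT_C^*)^n(\id)\|<1$ for some $n$, which proves the first claim.

The map $\cT_A$ is block triangular. Its diagonal blocks are $\cT_{U\otimes K}$, $\cT_C$ and two mixed maps. If the tuple is observable, the powers of the last three tend to zero, those of the mixed maps by the Cauchy--Schwarz inequality. If $K$ is also normal, then $\cT_K^n-\Pi_n\to0$ by Lemma~\ref{mixing}, with $\xi=\id$. The peripheral space of $\cT_A$ is then $\bigoplus_x\mathcal M_{n_x}(\CC)\otimes\rho_x$, so the type is $\theta$ and the index is $d$.

Conversely, let $\cT_A$ be as in Lemma~\ref{structure}. Evaluating it on $\proj v\otimes\rho_{\sigma x}$ shows that each $A_i$ maps $v\otimes V_{\sigma x}$ into $U_xv\otimes V_x$. As this holds for every $v$, the restriction of $A_i$ to $\cV_d$ has the form $U\otimes K_i$. This restriction accounts for all peripheral eigenvalues, so $\cT_C$ has spectral radius less than one.

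It remains to see that $K$ is normal. For $Z\in\Hom(V_{x'},V_x)$ we have $\cT_A^n(y\otimes Z)=y_n\otimes\cT_K^n(Z)$ with $\|y_n\|=\|y\|$, and the distance of this matrix from the peripheral space tends to zero. If $x\neq x'$, this forces $\cT_K^n(Z)\to0$. If $x=x'$, taking $y=\id$ and using trace preservation gives $\cT_K^n(Z)-\tr(Z)\rho_{\sigma^{-n}x}\to0$. Thus $\cT_K^n-\Pi_n\to0$, where $\Pi_n$ is formed from $\rho$ and $\xi=\id$. By~\eqref{choi}, the form $\cT_K^n[\,\cdot\,]$ is positive definite on $\cW_{-n}$ for large $n$.\qed

\subsection{Proof of Lemma~\ref{gap}}\label{app:gap}

We follow the method of~\cite{FNW}, which bounds the angle between overlapping local ground spaces. As in~\cite{RMS}, we compute this angle on the level of the boundary matrices. We may assume that $A$ is normalized.

Let $I,J,J'$ be consecutive intervals with $|J|=n\geq L-1$, and suppose that $\alpha\Pi_n\leq\cT_A^n\leq\beta\Pi_n$ with $\alpha>0$. We claim that
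\begin{equation}\label{angle}
Q_{IJ}+Q_{JJ'}\geq(1-\delta)\,Q_{IJJ'},\qquad\delta=\frac{\beta-\alpha}{\beta+\alpha}.
\end{equation}
Put $a_i=\rho^{-1/2}A_i\rho^{1/2}$ and $b_i=\xi^{1/2}A_i\xi^{-1/2}$, so that $\sum_ia_ia_i^\dagger=\sum_ib_i^\dagger b_i=\id$. Let $u,w,v$ run through the words on $I,J,J'$. For families $Y=(Y_{uv})$ in $\cW_{-n}$ define
\begin{equation*}
\Theta Y=\sum_{u,w,v}\tr\big(Y_{uv}\rho^{-1/2}A_w\xi^{-1/2}\big)\ket{uwv}.
\end{equation*}
By~\eqref{choi}, $\alpha\|Y\|_2^2\leq\|\Theta Y\|^2\leq\beta\|Y\|_2^2$. The kernels of $Q_{IJ}$, $Q_{JJ'}$ and $Q_{IJJ'}$ are the images under $\Theta$ of the families of the form $Z_va_u$, $b_vZ_u$ and $b_vZa_u$. These three sets of families are the ranges of $E$, $F$ and $EF$, where
\begin{equation*}
(EY)_{uv}=\sum_{u'}Y_{u'v}a_{u'}^\dagger a_u,\qquad(FY)_{uv}=\sum_{v'}b_vb_{v'}^\dagger Y_{uv'}
\end{equation*}
are commuting orthogonal projectors.

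On the kernel of $EF$ the map $\Theta'=Q_{IJJ'}\Theta$ obeys the same two bounds as $\Theta$, because $\|\Theta'Y\|$ is the minimum of $\|\Theta(Y+Y_0)\|$ over $Y_0$ in the range of $EF$. Let $\phi\in\ker Q_{IJ}$ and $\psi\in\ker Q_{JJ'}$ be unit vectors orthogonal to $\ker Q_{IJJ'}$, with $\langle\phi,\psi\rangle\geq0$. Then $\phi=\Theta'Y$ and $\psi=\Theta'Y'$ with $Y,Y'$ in the mutually orthogonal ranges of $E-EF$ and $F-EF$. Since $\|Y+Y'\|_2=\|Y-Y'\|_2$, we get $\alpha\|\phi+\psi\|^2\leq\beta\|\phi-\psi\|^2$, that is, $\langle\phi,\psi\rangle\leq\delta$. The sum of the projectors $Q_{IJJ'}-Q_{IJ}$ and $Q_{IJJ'}-Q_{JJ'}$ therefore has norm at most $1+\delta$. This is~\eqref{angle}.

\emph{1.} By Lemma~\ref{mixing} we can always take $\beta/\alpha=k^4$. For $n>L$ and $\kappa=(k^4+1)/2$, inequality~\eqref{angle} then gives $Q_{[1,n]}\leq\kappa(Q_{[1,n-1]}+Q_{[n-L+1,n]})$. The claim follows by induction.

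\emph{2.} Choose $n\geq L$ with $\varepsilon_n\leq1/4$, and let $N\geq4n$. Divide the ring into at least four intervals with lengths in $[n,2n)$. Let $Q_j$ be the projector for the union of the $j$-th interval and the next one, and put $H'=\sum_jQ_j$. By~\eqref{angle} with $\delta\leq1/4$, we have $(Q_j+Q_{j+1})^2\geq\frac34(Q_j+Q_{j+1})$. Equivalently, $Q_jQ_{j+1}+Q_{j+1}Q_j\geq-\frac14(Q_j+Q_{j+1})$. All other pairs commute, so $H'^2\geq H'/2$. By \emph{1.}, $H'\leq2\kappa^{4n}H_N$. Each term of $H_N$ is dominated by some $Q_j$, so the two kernels agree. Thus $\gamma=\kappa^{-4n}/4$ will do.

By \emph{1.}, a vector in $\ker H_N$ lies in $\cG_N(A)$ wherever the ring is cut. Comparing two cuts at distance $n$ gives $Y,Y'\in\cW_{-N}$ with $\tr(YA_uA_v)=\tr(Y'A_vA_u)$ for $|u|=n$ and $|v|=N-n$. By normality, $\tr(YSS')=\tr(Y'S'S)$ for all $S\in\Hom(V_{\sigma^nx},V_x)$ and $S'\in\Hom(V_{\sigma^Nx},V_{\sigma^nx})$. If $\sigma^Nx\neq x$, then $S'S=0$, and hence $YP_x=0$. Otherwise $YS=SY'$ for all such $S$, so $YP_x$ is a multiple of $P_x$. Conversely, the vectors $\ket{\Psi_x}$ lie in $\ker H_N$ by cyclicity of the trace, and they are linearly independent by normality.\qed

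\begin{thebibliography}{99}

\bibitem{AFK}
D.~Amato, P.~Facchi, A.~Konderak.
\newblock Asymptotics of quantum channels.
\newblock {\em J. Phys. A}, 56:265304, 2023. arXiv:2210.17513.

\bibitem{BN}
S.~Bachmann, B.~Nachtergaele.
\newblock Product vacua with boundary states and the classification of gapped phases.
\newblock {\em Comm. Math. Phys.}, 329:509--544, 2014.

\bibitem{BO}
S.~Bachmann, Y.~Ogata.
\newblock $C^1$-classification of gapped parent Hamiltonians of quantum spin chains.
\newblock {\em Comm. Math. Phys.}, 338:1011--1042, 2015. arXiv:1407.3924.

\bibitem{CGW}
X.~Chen, Z.-C.~Gu, X.-G.~Wen.
\newblock Classification of gapped symmetric phases in one-dimensional spin systems.
\newblock {\em Phys. Rev. B}, 83:035107, 2011.

\bibitem{EHK}
D.~Evans, R.~H{\o}egh-Krohn.
\newblock Spectral properties of positive maps on $C^*$-algebras.
\newblock {\em J. London Math. Soc.}, 17:345--355, 1978.

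\bibitem{FNW}
M.~Fannes, B.~Nachtergaele, R.~F.~Werner.
\newblock Finitely correlated states on quantum spin chains.
\newblock {\em Comm. Math. Phys.}, 144:443--490, 1992.

\bibitem{GKG}
F.~Girotti, J.~Kiukas, M.~Gu\c{t}\u{a}.
\newblock Asymptotic statistical theory of irreducible quantum Markov chains.
\newblock 2026. arXiv:2603.20761.

\bibitem{LBP}
L.~Le~Bruyn, C.~Procesi.
\newblock Semisimple representations of quivers.
\newblock {\em Trans. Amer. Math. Soc.}, 317:585--598, 1990.

\bibitem{Nacht}
B.~Nachtergaele.
\newblock The spectral gap for some spin chains with discrete symmetry breaking.
\newblock {\em Comm. Math. Phys.}, 175:565--606, 1996.

\bibitem{Ogata}
Y.~Ogata.
\newblock A class of asymmetric gapped Hamiltonians on quantum spin chains and its characterization III.
\newblock {\em Comm. Math. Phys.}, 352:1205--1263, 2017. arXiv:1606.05508.

\bibitem{PVWC}
D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M.~Wolf, J.~I.~Cirac.
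\newblock Matrix product state representations.
\newblock {\em Quantum Inf. Comput.}, 7:401--430, 2007.

\bibitem{RMS}
M.~\'A.~Rozm\'an, A.~Moln\'ar, N.~Schuch.
\newblock Lower bounds on spectral gaps of parent Hamiltonians via tensor networks.
\newblock 2026. arXiv:2607.19078.

\bibitem{SPC}
N.~Schuch, D.~P\'erez-Garc\'ia, J.~I.~Cirac.
\newblock Classifying quantum phases using matrix product states and projected entangled pair states.
\newblock {\em Phys. Rev. B}, 84:165139, 2011.

\bibitem{Spiegel}
D.~D.~Spiegel, M.~Qi, D.~T.~Stephen, M.~Hermele, M.~J.~Pflaum, A.~Beaudry.
\newblock A classifying space for phases of matrix product states.
\newblock 2025. arXiv:2501.14241.

\bibitem{SW}
O.~Szehr, M.~M.~Wolf.
\newblock Connected components of irreducible maps and 1D quantum phases.
\newblock {\em J. Math. Phys.}, 57:081901, 2016. arXiv:1506.07550.

\bibitem{WPG}
M.~M.~Wolf, D.~P\'erez-Garc\'ia.
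\newblock The inverse eigenvalue problem for quantum channels.
\newblock 2010. arXiv:1005.4545.

\end{thebibliography}

\end{document}
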